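\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\S{\mathbb S}
\def\F{\mathcal F}\def\G{\mathcal G}\def\ep{\varepsilon}\def\d{\mathrm d}\def\e{\mathrm e}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\osc}{osc}
\title{Talagrand's inequality for ergodic diffusions in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove Talagrand's concentration inequality for empirical processes of diffusions on $\R^d$ with additive noise and a drift that is dissipative at large distances. The supremum over an arbitrary bounded class concentrates on both sides of its expectation, with Bernstein tails and with the true variance up to a factor $1+\ep$. Neither entropy conditions nor reversibility are required, no logarithm of the observation time appears, and the path may be observed continuously or discretely. The dimension enters only as a factor $\sqrt{\log 2d}$ in front of the expected supremum in the variance term. The convex distance inequality holds with constants free of the dimension. These results rest on a general equivalence: the entropy of a Markov path tensorises over blocks of time, from every starting point, if and only if the chain is hypercontractive uniformly in time and starting point. We give applications to stochastic integrals and to kernel estimators of the invariant density.
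\end{abstract}

\section{Introduction}
The stochastic error of a linear estimator, measured in any norm, is the supremum of an empirical process. For independent observations, its fluctuations are described by a single inequality. Let $\F$ be a countable class of functions bounded by $U$, and put $\S(f)=\sum_{k\le n}f(Y_k)$ and
\begin{equation}\label{eq:Z}
Z=\sup_{f\in\F}|\S(f)-\E\S(f)|,\qquad \Sigma^2=\sup_{f\in\F}\Var\S(f).
\end{equation}
Talagrand's inequality \cite{T96}, as sharpened in \cite{Le,Ma,Bo,KR}, gives
\begin{equation}\label{eq:iid}
\P\Big(|Z-\E Z|>\sqrt{2x(\Sigma^2+CU\,\E Z)}+CUx\Big)\le2\e^{-x},\qquad x>0,
\end{equation}
with an absolute constant $C$. The size of $\F$ matters only through $\E Z$. This is what makes \eqref{eq:iid} a basic tool in model selection and adaptive estimation.

Aeckerle-Willems and Strauch \cite{AS} set out to find a substitute for \eqref{eq:iid} for ergodic diffusions. For scalar processes and classes with polynomial covering numbers, they bounded the upper tail of $Z$ by martingale approximation and chaining. They named multivariate and discretely observed diffusions, and general Markov processes, as the next targets. Later uniform bounds for diffusions, such as \cite{AS2,HS}, also use chaining. They contain an entropy or majorising measure functional in place of $\E Z$, and they do not show that $Z$ concentrates.

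The theory for Markov chains does not fill this gap. The results of Marton \cite{Mar} and Samson \cite{Sa} need uniform ergodicity, which fails already for the Ornstein--Uhlenbeck process. For geometrically ergodic chains, Dedecker and Gou\"ezel \cite{DG} proved the bounded differences inequality, which ignores the variance. Adamczak \cite{Ad} and Adamczak and Bednorz \cite{AB} obtained variance-sensitive bounds by regeneration. These control deviations above a multiple of $\E Z$ and carry a factor $\log n$, which cannot be removed in that generality \cite[Section 3.3]{Ad}. The present paper proves an inequality of the form \eqref{eq:iid} for diffusions on $\R^d$.

\subsection{Basic framework and main results}
Let $X$ be the stationary solution in $\R^d$ of
\begin{equation}\label{eq:sde}
\d X_t=b(X_t)\d t+\d W_t.
\end{equation}
We assume that $b$ is locally Lipschitz and that, for some $\Lambda,A\ge0$ and $\gamma>0$,
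\begin{equation}\label{eq:D}
\langle b(x)-b(y),x-y\rangle\le\min\big\{\Lambda|x-y|^2,\ A-\gamma|x-y|^2\big\},\qquad x,y\in\R^d.
\end{equation}
This is the usual condition of dissipativity at large distances. It allows for several wells, superlinear growth and non-gradient drifts. The functional $\S(f)$ is now either of
\begin{equation}\label{eq:S}
\int_0^Tf(X_t)\d t,\qquad\qquad \Delta\sum_{1\le i\le T/\Delta}f(X_{i\Delta}),\quad 0<\Delta\le1.
\end{equation}

\paragraph{Main results}
Theorem \ref{thm:diff} states that, for every countable class of measurable functions bounded by $U$, all $T,x>0$ and all $\ep\in(0,1]$,
\begin{equation}\label{eq:main}
\begin{gathered}
\P\big(|Z-\E Z|>\sqrt{2vx}+C\ep^{-2}Ux\big)\le2\e^{-x},\\
v=(1+\ep)\Sigma^2+C\ep^{-3/2}\sqrt{\log2d}\;U\,\E Z.
\end{gathered}
\end{equation}
The constant $C$ depends only on $(\Lambda,A,\gamma)$. The same theorem gives Talagrand's convex distance inequality on path space, and a version of \eqref{eq:main} with the strong variance, both with no dependence on $d$. Stochastic integrals are covered by Corollary \ref{cor:si}.

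These statements are special cases of results for Markov chains on general state spaces (Theorems \ref{thm:tens}, \ref{thm:strong} and \ref{thm:weak}). There, $\log2d$ is replaced by a mixing time $m$, and Proposition \ref{prop:opt} shows that the factor $\sqrt m$ is optimal. We do not know whether $\sqrt{\log2d}$ is needed for \eqref{eq:sde} itself. Condition \eqref{eq:D} asks for a linear restoring force, so the bounded drifts permitted in \cite{AS} are not covered.

\subsection{Structure and techniques: an overview}
\paragraph{Tensorisation in time}
The entropy method \cite{Le,BLM} uses independence in one place, the tensorisation of entropy. A Markov path splits into independent bridges once its values on a grid of mesh $L$ are fixed. What remains is the entropy carried by the grid. In Section \ref{sec:2} we show that the $L$ shifts of the grid together carry at most $\tau$ times the total entropy, where $\tau$ does not depend on $L$. A typical grid therefore carries at most the fraction $\tau/L$, and tensorisation holds with a constant tending to one. The proof conditions only on the past, so it needs no estimate for bridges.

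\paragraph{Identifying the variance}
Tensorisation gives concentration of $Z$ in terms of the expected supremum of a sum of squares. In Section \ref{sec:3} we bound this quantity by $\Sigma^2$ and $\E Z$. We symmetrise conditionally on a fine and on a coarse grid. A coupling with independent blocks would cost an error for every block, and hence a factor $\log T$. Instead, we add up the likelihood ratios of the blocks before estimating them. The total error then stays bounded as $T$ grows.

\paragraph{Diffusions}
In Section \ref{sec:4} we regard consecutive path segments of $X$ as a Markov chain and verify the hypotheses of Sections \ref{sec:2} and \ref{sec:3}. Time integrals, discrete sums and stochastic integrals are all additive functionals of this chain. The longer proofs are in the Appendix.

\subsection{Statistical applications}
Section \ref{sec:5} shows that the stochastic error of the kernel estimator of the invariant density concentrates around its mean in every $L^r$ norm, $1\le r\le\infty$. Since both tails are controlled, the size of this error can be estimated from the data. We also treat the stochastic integrals that arise in drift estimation.

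\section{Tensorisation of entropy along the path of a Markov chain}\label{sec:2}
Let $P$ be a Markov kernel and $\nu$ a probability measure on a standard Borel space $E$. We call $\nu$ and the measures $P(y,\cdot)$, $y\in E$, the \emph{admissible initial laws}. Throughout, $(Y_k)_{k\ge1}$ is a chain with kernel $P$ for which the law of $Y_1$ is admissible.

\begin{assumption}\label{ass:1}
There is an integer $\ell\ge1$ such that, for every admissible initial law, every $k\ge1$ and every bounded measurable $g$,
\[\|P^\ell g(Y_k)\|_4\le\|g(Y_{k+\ell})\|_2.\]
We write $\tau=4\ell$.
\end{assumption}

Fix $n$, put $[n]=\{1,\dots,n\}$, and let $\P$ be the law of $Y=(Y_1,\dots,Y_n)$. For a probability measure $Q$ on $E^n$ and $J\subset[n]$, let $H_J(Q)$ be the relative entropy of the law of $Y_J$ under $Q$ with respect to its law under $\P$. We consider only $Q$ with $H(Q):=H_{[n]}(Q)<\infty$. The conditional relative entropy of $Y_I$ given the other coordinates is
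\[H^I(Q):=H(Q)-H_{[n]\setminus I}(Q).\]
For an integer $L\ge2$, define blocks and grids by
\[I_a=\{a+1,\dots,a+L-1\}\cap[n]\quad(a\in\Z),\qquad J_s=\{k\in[n]:k\equiv s\}\quad(0\le s<L),\]
where $\equiv$ denotes congruence modulo $L$.

\begin{theorem}\label{thm:tens}
\textup{(a)} Grant Assumption \ref{ass:1}. For every family $\mathcal J$ of pairwise disjoint subsets of $[n]$,
\begin{equation}\label{eq:shearer}
\sum_{J\in\mathcal J}H_J(Q)\le\tau H(Q).
\end{equation}
Consequently, for every $L>\tau$,
\begin{equation}\label{eq:tens}
H(Q)\le\frac1{L-\tau}\sum_{a\in\Z}H^{I_a}(Q).
\end{equation}
\textup{(b)} Conversely, suppose that for some $L\ge2$ and $\kappa\ge1$ the inequality $H(Q)\le\kappa\sum_aH^{I_a}(Q)$ holds for all $n$, all admissible initial laws and all $Q$. Then Assumption \ref{ass:1} holds with $\ell=L\lceil\kappa L\rceil$.
\end{theorem}

\begin{remark}
For independent variables, \eqref{eq:tens} holds with $\tau=1$. Approximate tensorisation is known for weakly interacting or spatially mixing spin systems and under curvature conditions \cite{CMT,CP,CS}. For singletons, \eqref{eq:shearer} is dual to a product inequality of the kind used in the theory of hypermixing processes \cite{CK}. The point here is that the sets $J$ may be arbitrary and interlaced. The duality between norm and entropy inequalities used in both parts is standard; see \cite{CC}.
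\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:tens}\,\textup{(a)}]
Consider first a pair $(\xi,\zeta)$ with $\|\E[g(\zeta)|\xi]\|_4\le\|g(\zeta)\|_2$ for all bounded $g$. For bounded $u,w$, H\"older's inequality gives
\[\E\e^{\frac34u(\xi)+\frac12w(\zeta)}\le(\E\e^{u(\xi)})^{3/4}(\E\e^{w(\zeta)})^{1/2}.\]
By the variational formula for entropy, any other law of the pair has relative entropies satisfying $\frac34H_\xi+\frac12H_\zeta\le H_{\xi,\zeta}$. Equivalently,
\begin{equation}\label{eq:two}
H_\zeta\le\tfrac12H_\xi+2(H_{\xi,\zeta}-H_\xi).
\end{equation}

We now omit $Q$ from the notation and set $H_\emptyset=0$. For $j\in[n]$ and $0\le i<k\le n$, put
\[c_j=H_{[j]}-H_{[j-1]},\qquad h(i,k)=H_{[i]\cup\{k\}}-H_{[i]}.\]
Then $c_j\ge0$, $\sum_jc_j=H$ and $h(i,k)\le\sum_{i<j\le k}c_j$. For $i\ge1$, the chain rule shows that $h(i,k)$ is the mean relative entropy of $Q(Y_k\in\cdot\,|Y_{[i]})$ with respect to $P^{k-i}(Y_i,\cdot)$. The reference measure depends only on $Y_i$, so convexity of relative entropy gives
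\begin{equation}\label{eq:mono}
H_{B\cup\{k\}}-H_B\le h(i,k)\qquad\text{whenever }\max B=i.
\end{equation}
This also holds for $B=\emptyset$ and $i=0$.

Let $k-\ell>i$. Given $Y_{[i]}$, the chain restarts under $\P$ from an admissible law. We may therefore apply \eqref{eq:two} conditionally to $(Y_{k-\ell},Y_k)$ and average over $Q$. Together with \eqref{eq:mono} for $B=[i]\cup\{k-\ell\}$, this yields
\[h(i,k)\le\tfrac12h(i,k-\ell)+2h(k-\ell,k)\le\tfrac12h(i,k-\ell)+2\sum_{k-\ell<j\le k}c_j.\]
By induction on $k$, for all $i<k$,
\[h(i,k)\le\bar h_k:=2\sum_{j\le k}2^{-\lfloor(k-j)/\ell\rfloor}c_j,\qquad\text{and}\qquad\sum_k\bar h_k\le4\ell H.\]
Adding the elements of $J$ in increasing order and using \eqref{eq:mono}, we get $H_J\le\sum_{k\in J}\bar h_k$. This proves \eqref{eq:shearer}.

Under $\P$, the blocks $Y_{I_a}$ with $a\equiv s$ are independent given $Y_{J_s}$. Tensorisation for product measures \cite[Chapter 4]{BLM} gives $H-H_{J_s}\le\sum_{a\equiv s}H^{I_a}$. Summing over $s$ and applying \eqref{eq:shearer} to the grids proves \eqref{eq:tens}.
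\end{proof}

For a bounded measurable $G\colon E^n\to\R$, let $\osc(G)$ be the largest change of $G$ caused by altering the coordinates in one block. Let $Y^a$ be obtained from $Y$ by redrawing $Y_{I_a}$ from its conditional law given the other coordinates, and let $\E'$ denote expectation over the redrawing. Put
\[\Gamma(G)=\frac1L\sum_a\E'\big(G(Y)-G(Y^a)\big)_+^2,\qquad\psi_G(\lambda)=\log\E\e^{\lambda G}.\]

\begin{lemma}\label{lem:ent}
Grant Assumption \ref{ass:1}, and let $L\ge2\tau$. For $\lambda\in\R$ and $\d Q=\e^{\lambda G-\psi_G(\lambda)}\d\P$,
\begin{equation}\label{eq:ent}
H(Q)=\lambda\psi_G'(\lambda)-\psi_G(\lambda)\le\frac L{L-\tau}\,\e^{2|\lambda|\osc(G)}\,\frac{\lambda^2}2\,\E_Q\Gamma(G).
\end{equation}
If moreover $G\ge0$, $\osc(G)\le\alpha$ and $\Gamma(G)\le\alpha G$, then
\begin{equation}\label{eq:self}
\psi_G(\lambda)\le\frac{\lambda\E G}{1-2\alpha\lambda},\qquad|\lambda|\le\frac1{8\alpha}.
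\end{equation}
\end{lemma}

The arguments developed for independent variables in \cite[Chapters 6 and 7]{BLM} now apply. A first consequence is the convex distance inequality of \cite{T95}. For $\mathcal A\subset E^n$, let
\[d_c(y,\mathcal A)=\sup\Big\{\inf_{z\in\mathcal A}\sum_kw_k\mathbf 1\{y_k\ne z_k\}:\ w_k\ge0,\ \sum_kw_k^2\le1\Big\}.\]

\begin{corollary}\label{cor:convex}
Under Assumption \ref{ass:1}, every non-empty measurable $\mathcal A\subset E^n$ satisfies
\[\P(\mathcal A)\ \E\exp\Big(\frac{d_c(Y,\mathcal A)^2}{96\tau}\Big)\le1.\]
\end{corollary}

\section{Concentration of empirical processes of Markov chains}\label{sec:3}
Let $\F$ be a countable set of vectors $f=(f_1,\dots,f_n)$ of measurable functions on $E$, and let $\S(f)=\sum_kf_k(Y_k)$. The first result involves the strong variance, as do the original inequalities of Talagrand \cite{T96} and Samson \cite{Sa}. It needs neither stationarity nor mixing in total variation.

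\begin{theorem}\label{thm:strong}
Grant Assumption \ref{ass:1}, and let $|f_k|\le U$ for all $f\in\F$ and all $k$. Put $Z^*=\sup_f\S(f)$ and $\mathcal V=\E\sup_f\sum_kf_k(Y_k)^2$. Then
\[\P\big(|Z^*-\E Z^*|>16\sqrt{\tau\mathcal Vx}+64\tau Ux\big)\le2\e^{-x},\qquad x>0.\]
\end{theorem}

Passing from $\mathcal V$ to $\Sigma^2$ requires a second time scale.

\begin{assumption}\label{ass:2}
The law $\nu=\pi$ of $Y_1$ is invariant. For some integer $m\ge2$, we have $P^m(y,\d z)=p_m(y,z)\pi(\d z)$ with
\[\|p_m-1\|_{L^8(\pi\otimes\pi)}\le1/m,\qquad\|1/p_m\|_{L^2(\pi\otimes\pi)}\le2.\]
\end{assumption}

\begin{theorem}\label{thm:weak}
Grant Assumptions \ref{ass:1} and \ref{ass:2}. Suppose that every $f\in\F$ satisfies $f_1=\dots=f_{n-1}$ and $|f_k|\le U$ for all $k$. Define $Z$ and $\Sigma^2$ by \eqref{eq:Z}. There is an absolute constant $C$ such that, for all $\ep\in(0,1]$ and $x>0$,
\begin{equation}\label{eq:weak}
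\begin{gathered}
\P\big(|Z-\E Z|>\sqrt{2vx}+C\ep^{-2}\tau Ux\big)\le2\e^{-x},\\
v=(1+\ep)\Sigma^2+C\ep^{-3/2}\sqrt{\tau(\tau+m)}\;U\,\E Z.
\end{gathered}
\end{equation}
\end{theorem}

The last function $f_n$ is left free only to accommodate an incomplete final segment in Section \ref{sec:4}. The dependence on $m$ cannot be improved.

\begin{proposition}\label{prop:opt}
There is $c>0$ with the following property. For every large $m$ and every $\eta>0$, there are a finite chain and a finite class satisfying the hypotheses of Theorem \ref{thm:weak}, with $\ell=U=1$ and $n=m$, for which
\[\Sigma^2\le\eta,\qquad\E Z\le8\sqrt m,\qquad\P(Z\ge10\sqrt m)\ge c.\]
\end{proposition}

Taking $x=\log(4/c)$ shows that the coefficient of $\E Z$ in \eqref{eq:weak} must be at least of order $\sqrt m$, whatever the coefficient of $\Sigma^2$.

Unbounded classes cost a logarithm, as they do in Adamczak's inequality for independent variables \cite{Ad}.

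\begin{corollary}\label{cor:unb}
In Theorem \ref{thm:weak}, replace the condition $|f_k|\le U$ by $|f_k|\le F$, where $\pi(\e^{F/\beta})\le2$. Then \eqref{eq:weak} holds with $U=4\beta\log(nm)$, with $3\e^{-x}$ on the right and with another absolute constant.
\end{corollary}

\section{Concentration of measure for multivariate ergodic diffusions}\label{sec:4}
In this section, in Section \ref{sec:5} and in Appendix \ref{app:D}, positive constants $C,c$ depend only on $(\Lambda,A,\gamma)$ and may change from line to line. Under \eqref{eq:D}, equation \eqref{eq:sde} has a unique global solution and a unique invariant law $\mu$. We write $(P_t)$ for its semigroup.

\subsection{The chain of path segments}
For $\delta\ge1$, the segments $Y_k=(X_{(k-1)\delta+t})_{0\le t\le\delta}$ form a stationary Markov chain on $C([0,\delta],\R^d)$.

\begin{proposition}\label{prop:diff}
Assume \eqref{eq:D}. For every $\delta\ge1$, the segment chain satisfies Assumption \ref{ass:1} with $\ell\le C$ and Assumption \ref{ass:2} with $m\le C\log2d$.
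\end{proposition}

The proof combines known tools: reflection coupling \cite{Eb}, Harnack inequalities \cite{Wa,ATW}, their link with transport inequalities \cite{BGL}, and Glimm's argument \cite{Gl}. For gradient drifts, Lu \cite{Lu} has recently proved the closely related dimension-free log-Sobolev inequality for the transition laws, using similar ingredients. His introduction also reports bounds of the type \eqref{eq:chi} below for non-gradient drifts, due to Lu, Mattingly and Wang. We give a direct proof of what is needed here.

\subsection{Empirical processes and stochastic integrals}
\begin{theorem}\label{thm:diff}
Let $X$ be the stationary solution of \eqref{eq:sde}, and assume \eqref{eq:D}.

\textup{(a)} Let $\F$ be a countable class of measurable functions $\R^d\to[-U,U]$, let $\S$ be either functional in \eqref{eq:S}, and define $Z$ and $\Sigma^2$ by \eqref{eq:Z}. Then \eqref{eq:main} holds for all $T,x>0$ and $\ep\in(0,1]$. For a step $\Delta>1$, it holds with $\Delta U$ in place of $U$.

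\textup{(b)} Inequality \eqref{eq:tens}, Corollary \ref{cor:convex} and Theorem \ref{thm:strong} hold for the segment chain with $\tau\le C$, in every dimension.
\end{theorem}

\begin{proof}
Part (b) follows from Proposition \ref{prop:diff}. For (a), take $\delta=1$ in the continuous case and $\delta=\Delta\lceil1/\Delta\rceil$ in the discrete case, and put $n=\lceil T/\delta\rceil$. Let $f_k(Y_k)$ be the contribution to $\S(f)$ of the times in $((k-1)\delta,k\delta]\cap(0,T]$. Then $f_1=\dots=f_{n-1}$ and $|f_k|\le\delta U$, where $\delta\le2\max\{1,\Delta\}$. Apply Theorem \ref{thm:weak}.
\end{proof}

\begin{remark}
(a) By \eqref{eq:var} below, covariances decay exponentially. In the continuous case this gives $|\Var\S(f)-T\sigma^2(f)|\le CU^2$, where $\sigma^2(f)$ is the asymptotic variance. Hence $\Sigma^2$ may be replaced by $T\sup_f\sigma^2(f)$ in \eqref{eq:main}. The central limit theorem for a single function shows that its coefficient cannot be smaller than one.

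(b) Sections \ref{sec:2} and \ref{sec:3} also apply to Markov processes whose transition densities $p_t$ with respect to $\mu$ satisfy $\|p_t-1\|_\infty\to0$ exponentially fast. This includes smooth elliptic diffusions on compact connected manifolds, with any diffusion matrix. Assumption \ref{ass:2} is then clear. If $\|p_s-1\|_\infty\le1/8$ and $\E g(X_{t+s})=0$, then $|P_sg|\le\frac14\mu(|g|)\le\frac12\|g(X_{t+s})\|_2$, and Lemma \ref{lem:glimm} gives Assumption \ref{ass:1}.
\end{remark}

\begin{corollary}\label{cor:si}
Let $X$ be as in Theorem \ref{thm:diff}, let $T\in\mathbb N$, and let $\F$ be a countable class of locally bounded measurable vector fields with
\[\E\exp\Big(\beta^{-1}\sup_{f\in\F}\Big|\int_0^1f(X_t)\cdot\d X_t\Big|\Big)\le2.\]
Then \eqref{eq:main} holds for $\S(f)=\int_0^Tf(X_t)\cdot\d X_t$, with $U=\beta\log(2T\log3d)$ and $3\e^{-x}$ on the right.
\end{corollary}

\begin{proof}
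Take $\delta=1$. The integral over $[k-1,k]$ is almost surely a measurable function of $Y_k$, the same for every $k$. Apply Corollary \ref{cor:unb} and Proposition \ref{prop:diff}.
\end{proof}

\section{Statistical applications}\label{sec:5}
Let $X$ be as in Theorem \ref{thm:diff}. Let $K\colon\R^d\to\R$ be continuous with compact support, and put $K_h=h^{-d}K(\cdot/h)$. With $\S$ as in \eqref{eq:S}, the kernel estimator of the invariant density is $\hat\rho(z)=T^{-1}\S(K_h(z-\cdot))$. Fix $r\in[1,\infty]$ with conjugate exponent $r'$, and set
\[\xi=\|\hat\rho-\E\hat\rho\|_{L^r},\qquad s^2=\sup_{\|g\|_{L^{r'}}\le1}\Var\int g\hat\rho,\qquad u=\frac{\sqrt{\log2d}\,\|K_h\|_{L^r}}T.\]

\begin{corollary}
Let $\ep\in(0,1]$ and $x>0$. With probability at least $1-2\e^{-x}$,
\begin{equation}\label{eq:kde}
|\xi-\E\xi|\le\ep\E\xi+(1+\ep)s\sqrt{2x}+C\ep^{-5/2}ux.
\end{equation}
Let $\hat\rho'$ be computed from a second, independent record, and put $\hat\xi=\|\hat\rho-\hat\rho'\|_{L^r}$. With probability at least $1-4\e^{-x}$,
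\[\tfrac13\hat\xi-C(s\sqrt x+ux)\le\xi\le\tfrac32\hat\xi+C(s\sqrt x+ux).\]
\end{corollary}

\begin{proof}
The error takes values in a separable subspace of $L^r$, on which the norm is a supremum over countably many $g$ in the unit ball of $L^{r'}$. We have $\int g\hat\rho=T^{-1}\S(f_g)$, where $f_g(y)=\int K_h(z-y)g(z)\d z$ is bounded by $\|K_h\|_{L^r}$. Thus \eqref{eq:kde} follows from \eqref{eq:main} and the arithmetic-geometric mean inequality.

The two records together form a diffusion in $\R^{2d}$ which satisfies \eqref{eq:D} with constants $(\Lambda,2A,\gamma)$. So \eqref{eq:kde} also holds for $\hat\xi$, with $\sqrt2s$ in place of $s$. Take $\ep=1/5$ in both bounds and use $\E\xi\le\E\hat\xi\le2\E\xi$.
\end{proof}

\begin{remark}
Kernel estimators of the $j$th drift component are built from $T^{-1}\int_0^TK_h(z-X_t)\d X^j_t$. Let $K$ be Lipschitz, $h\le1/2$ and $z\in[0,1]^d\cap\mathbb Q^d$. Over $[0,1]$, the finite variation part of the integral is $O(h^{-d})$. Its martingale part is subgaussian for a multiple of the metric $h^{-d}\min\{|z-z'|/h,1\}$. By Dudley's bound, Corollary \ref{cor:si} applies with $\beta=O(h^{-d}\sqrt{\log(1/h)})$. Hence the $\sup$-norm stochastic error satisfies the analogue of \eqref{eq:kde}, with probability at least $1-3\e^{-x}$ and with $u$ of order $\sqrt{\log(1/h)}\log(2T)/(Th^d)$. These constants also depend on $d$, $K$ and the size of $b$ near the cube.
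\end{remark}

\appendix
\section{Basic auxiliary results}
The following three facts are classical.

\begin{lemma}[Herbst's argument]\label{lem:herbst}
If $G$ is bounded and $\lambda\psi_G'(\lambda)-\psi_G(\lambda)\le v\lambda^2/2$ for $|\lambda|\le\lambda_0$, then $\P(|G-\E G|>\sqrt{2vx}+x/\lambda_0)\le2\e^{-x}$.
\end{lemma}
\begin{proof}
Integrating $(\psi_G(\lambda)/\lambda)'\le v/2$ gives $\psi_G(\lambda)\le\lambda\E G+v\lambda^2/2$ for both signs of $\lambda$. Apply Chernoff's bound with $|\lambda|=\min\{\sqrt{2x/v},\lambda_0\}$.
\end{proof}

\begin{lemma}\label{lem:sym}
Let $\eta_j=(\eta_j(f))_{f\in\F}$ be finitely many independent, symmetric, bounded random vectors, with $\F$ finite. Let $\phi$ be Lipschitz with $\phi(0)=0$. Then
\[\E\max_f\sum_j\phi(\eta_j(f))\le\max_f\sum_j\E\phi(\eta_j(f))+2\operatorname{Lip}(\phi)\,\E\max_f\sum_j\eta_j(f).\]
\end{lemma}
\begin{proof}
Apply symmetrisation and the contraction principle \cite[Chapter 11]{BLM}. The Rademacher signs can then be dropped by symmetry.
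\end{proof}

\begin{lemma}[cf.\ \cite{Gl}]\label{lem:glimm}
If $\|\E[g(\zeta)|\xi]\|_4\le\frac12\|g(\zeta)\|_2$ for all bounded $g$ with $\E g(\zeta)=0$, then $\|\E[g(\zeta)|\xi]\|_4\le\|g(\zeta)\|_2$ for all bounded $g$.
\end{lemma}
\begin{proof}
Let $a$ and $s^2$ be the mean and variance of $g(\zeta)$, and put $h=\E[g(\zeta)|\xi]-a$. Since $4ah^3\le2a^2h^2+2h^4$, we have $\E(a+h)^4\le a^4+8a^2\E h^2+3\E h^4\le(a^2+s^2)^2$.
\end{proof}

\section{Proofs for Section \ref{sec:2}}
\begin{proof}[Proof of Theorem \ref{thm:tens}\,\textup{(b)}]
Let $f,g>0$ have bounded logarithms, and let $Q$ have density proportional to $f(Y_k)g(Y_{k+L})$. No block contains both $k$ and $k+L$. If $I_a$ contains neither, then $H^{I_a}=0$. If it contains $k$, then $H^{I_a}\le H-H_{\{k+L\}}$, and symmetrically for $k+L$. Hence $H\le\kappa L(2H-H_{\{k\}}-H_{\{k+L\}})$, that is,
\[H_{\{k\}}+H_{\{k+L\}}\le pH,\qquad p=2-1/(\kappa L).\]
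The variational formula now gives
\begin{align*}
\log\E[f(Y_k)g(Y_{k+L})]&=\E_Q\log f(Y_k)+\E_Q\log g(Y_{k+L})-H\\
&\le\log\|f(Y_k)\|_p+\log\|g(Y_{k+L})\|_p.
\end{align*}
By duality, $\|P^Lg(Y_k)\|_{q/(p-1)}\le\|g(Y_{k+L})\|_q$ for $q=p$. Applying this to $g^{q/p}$ and using Jensen's inequality extends it to all $q\ge p$. Iterate $\lceil\kappa L\rceil$ times, starting from $q=2$, and note that $(p-1)^{\lceil\kappa L\rceil}\le1/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ent}]
Fix the coordinates outside $I_a$. Let $\E_t$ and $\Var_t$ refer to the conditional law of the block, tilted by $\e^{tG}$. Its density with respect to the untilted law lies between $\e^{-|t|\osc(G)}$ and $\e^{|t|\osc(G)}$. The conditional relative entropy of the block under $Q$ is therefore
\[\int_0^\lambda t\Var_t(G)\d t\le\frac{\lambda^2}2\e^{|\lambda|\osc(G)}\Var_0(G).\]
Moreover,
\[\Var_0(G)=\E_0\E'(G(Y)-G(Y^a))_+^2\le\e^{|\lambda|\osc(G)}\E_\lambda\E'(G(Y)-G(Y^a))_+^2.\]
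Averaging over $Q$ and using \eqref{eq:tens} proves \eqref{eq:ent}.

Under the additional hypotheses, \eqref{eq:ent} gives $\lambda\psi_G'-\psi_G\le2\alpha\lambda^2\psi_G'$ for $|\lambda|\le1/(8\alpha)$. Thus $(1/\lambda-2\alpha)\psi_G(\lambda)$ is non-increasing on this interval. Its value at zero is $\E G$, which gives \eqref{eq:self} for both signs of $\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
We follow the self-bounding argument of \cite[Chapter 7]{BLM}. Take $L=2\tau$ and $G=d_c(\cdot,\mathcal A)^2$. This function is universally measurable, which suffices. By the minimax theorem,
\[G(y)=\min_\vartheta\sum_k\vartheta(z:z_k\ne y_k)^2,\]
where $\vartheta$ runs over the finitely supported probability measures on $\mathcal A$. Hence $\osc(G)\le L$.

Let $w$ be optimal weights for $y$. If $y'$ differs from $y$ only on $I_a$, then $d_c(y',\mathcal A)\ge d_c(y,\mathcal A)-\sum_{k\in I_a}w_k$. It follows that $(G(y)-G(y'))_+^2\le4G(y)L\sum_{k\in I_a}w_k^2$, and so $\Gamma(G)\le4LG$. With $\alpha=4L=8\tau$, inequality \eqref{eq:self} gives
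\[\log\P(\mathcal A)\le\psi_G\Big(-\frac1{8\alpha}\Big)\le-\frac{\E G}{10\alpha},\qquad\psi_G\Big(\frac1{12\alpha}\Big)\le\frac{\E G}{10\alpha}.\]
Add the two inequalities.
\end{proof}

\section{Proofs for Section \ref{sec:3}}
By monotone approximation, it suffices to prove Theorems \ref{thm:strong} and \ref{thm:weak} for finite $\F$. Write $\S_a(f,Y)=\sum_{k\in I_a}f_k(Y_k)$, and put
\[g_a(f)=\E'\big(\S_a(f,Y)-\S_a(f,Y^a)\big)_+^2,\qquad V_s=\max_f\sum_{a\equiv s}g_a(f),\qquad V=\frac1L\sum_{s=0}^{L-1}V_s.\]
By the Markov property, we may fix versions of the conditional laws for which $g_a(f)$ depends only on the $Y_k$ with $a\le k\le a+L$.

\begin{lemma}\label{lem:V}
Grant Assumption \ref{ass:1}. Let $|f_k|\le1$, $\ep\in(0,1]$ and $L=\lceil2\tau/\ep\rceil$. Then $Z^*=\max_f\S(f)$ satisfies
\[\P\big(|Z^*-\E Z^*|>(1+\ep)^2\sqrt{2x\,\E V}+32Lx/\ep\big)\le2\e^{-x}.\]
\end{lemma}
\begin{proof}
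We first show that $V$ is self-bounding. We have $0\le g_a(f)\le4L^2$. Altering $I_{a'}$ affects $g_a$ only if $|a-a'|<L$, which happens for at most two $a$ in each residue class. Thus $\osc(V)\le8L^2$. If $f^{(s)}$ attains $V_s(Y)$, then
\[\big(V(Y)-V(Y^{a'})\big)_+\le\frac1L\sum_s\ \sum_{a\equiv s,\ |a-a'|<L}g_a(f^{(s)}).\]
The sum of the right-hand side over $a'$ is at most $2LV$. Hence $\Gamma(V)\le16L^2V$. Use \eqref{eq:self} at $t=\ep/(128L^2)$ and the entropy inequality $t\E_QV\le H(Q)+\psi_V(t)$. For every $Q$, this gives
\[\E_QV\le(1+\ep)\E V+128L^2H(Q)/\ep.\]

Evaluating at a maximiser shows that $\Gamma(Z^*)\le V$, and clearly $\osc(Z^*)\le2L$. Let $Q$ be the tilt of $\P$ by $\e^{\lambda Z^*}$, where $|\lambda|\le\ep/(32L)$. Both $L/(L-\tau)$ and $\e^{4|\lambda|L}$ are at most $1+\ep$. By \eqref{eq:ent},
\[H(Q)\le(1+\ep)^2\frac{\lambda^2}2\E_QV\le(1+\ep)^3\frac{\lambda^2}2\E V+\frac\ep4H(Q).\]
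So $H(Q)\le(1+\ep)^4\lambda^2\E V/2$, and Lemma \ref{lem:herbst} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Assume $U=1$, and take $\ep=1$ and $L=2\tau$. For $a\equiv s$, we have $g_a(f)\le2\S_a(f,Y)^2+2\E[\S_a(f,Y)^2|Y_{J_s}]$. The inequalities of Jensen and Cauchy--Schwarz give
\[\E V_s\le4\E\max_f\sum_{a\equiv s}\S_a(f,Y)^2\le4L\mathcal V.\]
Now use Lemma \ref{lem:V}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Replace $f_k$ by $(f_k-\pi f_k)/(2U)$ and $\F$ by $\F\cup(-\F)$. Then $|f_k|\le1$ and $Z=Z^*$. Let $\ep\le1/2$, and put
\[L=\lceil2\tau/\ep\rceil,\qquad r=\lceil m/L\rceil,\qquad M=rL,\qquad\Theta^2=10rL^2/\ep.\]
We shall prove that, for each $s$,
\begin{equation}\label{eq:goal}
\E V_s\le\frac{1+\ep}{1-\ep}\Sigma^2+(16L+32\Theta)\E Z+\frac{1608L^2}{\ep^2}.
\end{equation}
Since $L\le3\tau/\ep$ and $M\le m+L$, we have $L\le\Theta\le10\ep^{-3/2}\sqrt{\tau(\tau+m)}$. Insert \eqref{eq:goal} into Lemma \ref{lem:V}. Its last term contributes $O(\ep^{-2}\tau\sqrt x)$ to the deviation. This is $O(\ep^{-2}\tau x)$, because only $x\ge\log2$ matters. The theorem follows after $\ep$ is divided by an absolute constant.

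\medskip\noindent\emph{Step 1: conditioning on the fine grid.}
Call $a\equiv s$ \emph{interior} if $1\le a\le n-L$. At most two other $a\equiv s$ have $I_a\ne\emptyset$, and they contribute at most $8L^2$ to $V_s$. We may assume that there are $N\ge1$ interior indices. Sums over $a$ are from now on restricted to them.

Extend $Y$ to a stationary chain indexed by $\Z$. Let $\G=\sigma(Y_k:k\in\Z,\ k\equiv s)$, and let $Y'$ be a conditionally independent copy of $Y$ given $\G$. Put
\[\zeta_a(f)=\S_a(f,Y)-\S_a(f,Y'),\qquad v_a(f)=\Var(\S_a(f,Y)|\G)\le L^2.\]
Given $\G$, the vectors $\zeta_a$ are independent, symmetric and bounded by $2L$, and $\E[\zeta_a(f)_+^2|\G]=v_a(f)$. The boundary blocks are also conditionally independent of them, with centred differences. Since $Y'$ has the law of $Y$, Jensen's inequality shows that every set $B$ of interior indices satisfies
\begin{equation}\label{eq:jensen}
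\E\max_f\sum_{a\in B}\zeta_a(f)\le2\E Z.
\end{equation}
Interior blocks do not contain $n$. By stationarity, $w(f):=\E v_a(f)$ therefore does not depend on $a$, and
\begin{equation}\label{eq:Nw}
Nw(f)\le\E\Var(\S(f)|\G)\le\Sigma^2.
\end{equation}
We have $g_a(f)=\E[\zeta_a(f)_+^2|Y]$. Use Jensen's inequality, and then apply Lemma \ref{lem:sym} given $\G$ to the function $\min\{t_+,2L\}^2$. By \eqref{eq:jensen},
\begin{equation}\label{eq:step1}
\E V_s\le8L^2+\E\max_f\sum_av_a(f)+16L\,\E Z.
\end{equation}

\medskip\noindent\emph{Step 2: grouping and truncation.}
Let $t_0$ be the first interior index, and put $t_j=t_0+jM$ for $j\in\Z$. Group $j$ consists of the interior $a\in[t_j,t_{j+1})$. Each non-empty group has $r$ elements, except perhaps the last. Let $\eta_j(f)$ and $q_j(f)$ be the sums of $\zeta_a(f)$ and of $v_a(f)$ over group $j$. Then $q_j\le rL^2$, $\E[\eta_j^2|\G]=2q_j$ and
\[\E[\eta_j^4|\G]\le3(2q_j)^2+4L^2\cdot2q_j\le2q_j\cdot10rL^2=2q_j\ep\Theta^2.\]
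The function $\phi(t)=\min\{t^2,\Theta^2\}$ satisfies $\phi(t)\ge t^2-t^4/\Theta^2$. Hence $\E[\phi(\eta_j)|\G]\ge2(1-\ep)q_j$, and
\begin{equation}\label{eq:step2}
2(1-\ep)\,\E\max_f\sum_av_a(f)\le\E\max_f\sum_j\phi(\eta_j(f)).
\end{equation}

\medskip\noindent\emph{Step 3: conditioning on a coarse grid.}
Divide the full groups into three classes according to $j$ modulo $3$. An incomplete last group forms a fourth class. Fix a non-empty class $\mathcal C$, and let
\[\mathcal H=\sigma(Y_{t_{j-1}},Y_{t_{j+2}}:j\in\mathcal C)\subset\G.\]
Given $\mathcal H$, the vectors $\eta_j$, $j\in\mathcal C$, are independent by the Markov property. They are symmetric because $Y$ and $Y'$ can be exchanged. Lemma \ref{lem:sym} and \eqref{eq:jensen} give
\begin{equation}\label{eq:step3}
\E\max_f\sum_{j\in\mathcal C}\phi(\eta_j(f))\le\E\max_f\sum_{j\in\mathcal C}\E[\phi(\eta_j(f))|\mathcal H]+8\Theta\,\E Z.
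\end{equation}

\medskip\noindent\emph{Step 4: removing the conditioning.}
For $k\ge m$, the kernel $P^k$ has density $p_k(y,z)=\int P^{k-m}(y,\d y')p_m(y',z)$. By Jensen's inequality, $\|p_k-1\|_8\le1/m$ and $\|1/p_k\|_2\le2$. Let $\varpi$ be the law of $(Y_{t_j},Y_{t_{j+1}})$. The conditional law of this pair given $\mathcal H$ has the $\varpi$-density
\[R_j(\omega)=\frac{p_M(Y_{t_{j-1}},\omega_1)\,p_M(\omega_2,Y_{t_{j+2}})}{p_{3M}(Y_{t_{j-1}},Y_{t_{j+2}})},\qquad\omega=(\omega_1,\omega_2),\]
and $\E R_j(\omega)=1$ for almost every $\omega$. By H\"older's inequality,
\begin{align*}
\int\Var R_j(\omega)\,\varpi(\d\omega)&=\int\frac{\big(p_M(y,\omega_1)p_M(\omega_2,z)-p_{3M}(y,z)\big)^2}{p_{3M}(y,z)}\,\pi(\d y)\varpi(\d\omega)\pi(\d z)\\
&\le\Big(\big(1+\tfrac1m\big)^2-1+\tfrac1m\Big)^2\,\|1/p_{3M}\|_2\le\frac{32}{m^2}.
\end{align*}
On centred functions in $L^2(\pi)$, the norm of $P^m$ is at most $\|p_m-1\|_2\le1/2$. The correlation of $R_j(\omega)$ and $R_{j+3i}(\omega)$ is therefore at most $2^{-(i-1)}$ for $i\ge1$. It follows that
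\begin{equation}\label{eq:R}
\int\Var\Big(\sum_{j\in\mathcal C}R_j(\omega)\Big)\varpi(\d\omega)\le\frac{160|\mathcal C|}{m^2}.
\end{equation}

Put $\Phi_f(\omega)=\E[\phi(\eta_j(f))|(Y_{t_j},Y_{t_{j+1}})=\omega]$. This function takes values in $[0,\Theta^2]$ and is the same for all $j\in\mathcal C$. By the Markov property, $\E[\phi(\eta_j(f))|\mathcal H]=\int\Phi_fR_j\d\varpi$. Consequently,
\[\sum_{j\in\mathcal C}\E[\phi(\eta_j(f))|\mathcal H]\le(1+\ep)|\mathcal C|\int\Phi_f\d\varpi+\Theta^2\int\Big(\sum_{j\in\mathcal C}(R_j-1)-\ep|\mathcal C|\Big)_+\d\varpi.\]
Let $N_{\mathcal C}$ be the number of interior indices in the groups of $\mathcal C$. Since $\phi(t)\le t^2$, the first term on the right is at most $2(1+\ep)N_{\mathcal C}w(f)$. The second term does not depend on $f$. By \eqref{eq:R} and the inequality $(t-u)_+\le t^2/(4u)$ for $u>0$, its expectation is at most
\[\frac{40\,\Theta^2}{\ep m^2}\le\frac{400L^2}{\ep^2}.\]
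Insert these bounds into \eqref{eq:step3}, sum over the classes and use \eqref{eq:Nw}. We obtain
\[\E\max_f\sum_j\phi(\eta_j(f))\le2(1+\ep)\Sigma^2+32\Theta\,\E Z+1600L^2/\ep^2.\]
Since $2(1-\ep)\ge1$, this bound, \eqref{eq:step1} and \eqref{eq:step2} prove \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:opt}]
Let $0<q_1\le1/128$ and $q_{j+1}=q_j^3$. Define a chain $\Xi$ on $\{0,1\}^m$ by
\[\Xi_{k+1}(j)=\max\{\Xi_k(j+1),B_{k+1}(j)\},\qquad\Xi_k(m+1):=0,\]
where the $B_k(j)$ are independent Bernoulli variables with parameters $q_j$. Let $Y_k=(\theta_k,\Xi_k^1,\dots,\Xi_k^D)$ consist of $D$ independent copies of $\Xi$ and independent fair signs $\theta_k$. The initial state is forgotten after $m$ steps, so Assumption \ref{ass:2} holds with $p_m=1$.

Under every admissible initial law, the coordinates of $Y_k$ are independent. The variable $\xi=\Xi_k(j+1)$ is either constant or Bernoulli with parameter $a\le\sum_{i>j}q_i\le q_j^2/64$. In the second case, $\zeta=\Xi_{k+1}(j)$ satisfies
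\[\|\E[\zeta|\xi]-\E\zeta\|_4\le a^{1/4}\le\tfrac12\sqrt{q_j/2}\le\tfrac12\|\zeta-\E\zeta\|_2.\]
By Lemma \ref{lem:glimm}, each coordinate transition is a contraction from $L^2$ to $L^4$. This property passes to products by Minkowski's integral inequality. Thus Assumption \ref{ass:1} holds with $\ell=1$.

Let $u_k^i=m^{-1}\max\{j:\Xi_k^i(j)=1\}$, with $\max\emptyset=0$. Take $n=m$ and the centred functions $f^i(Y_k)=\theta_ku_k^i$, $i\le D$. Then $\Sigma^2\le m\P(u_1^1>0)\le4mq_1$, which is at most $\eta$ for small $q_1$.

Each sequence $(u_k^i)_{k\le m}$ lies in $[0,1]$ and decreases by at most $1/m$ in one step. Its total variation is therefore at most $3$. Summation by parts gives $Z\le4\max_{k\le m}|\theta_1+\dots+\theta_k|$, and Doob's inequality gives $\E Z\le8\sqrt m$.

If $D$ is large, then with probability at least $1/2$ there is an $i$ with $u_1^i=\dots=u_m^i=1$. This event is independent of the signs, and on it $Z\ge|\theta_1+\dots+\theta_m|$. The central limit theorem completes the proof.
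\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unb}]
Inequality \eqref{eq:shearer} for singletons and the variational formula give
\[\log\E\e^{\sum_kg(Y_k)}\le\frac n\tau\log\pi(\e^{\tau g})\]
for bounded $g$, and then for all $g\ge0$ by monotone convergence. Put $R=\sum_kF(Y_k)\mathbf 1\{F(Y_k)>U\}$, and take $g=F\mathbf 1\{F>U\}/(2\tau\beta)$. Then $\pi(\e^{\tau g})\le1+2(nm)^{-2}$, so $\log\E\e^{R/(2\tau\beta)}\le2/(\tau m^2)$. Consequently,
\[\E R\le4\beta/m^2,\qquad\|R\|_2\le C\tau\beta,\qquad\P(R>2\tau\beta(x+1))\le\e^{-x}.\]
Let $\tilde Z,\tilde\Sigma,\tilde v$ belong to the truncated functions $f_k\mathbf 1\{F\le U\}$. We have $|Z-\tilde Z|\le R+\E R$ and $\tilde\Sigma\le\Sigma+\|R\|_2$. Hence $\sqrt{\tilde v}\le\sqrt v+C\ep^{-1}\tau U$. Apply Theorem \ref{thm:weak} to $\tilde Z$, noting that only $x\ge1$ matters.
\end{proof}

\section{Proofs for Section \ref{sec:4}}\label{app:D}
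\begin{proof}[Proof of Proposition \ref{prop:diff}]
\emph{Step 1: comparison of transition laws.}
Equation \eqref{eq:sde} can be solved pathwise. Let $X_t^x(w)$ be the solution started at $x$ and driven by the continuous path $w$. Differentiating the squared distance and using \eqref{eq:D} gives
\begin{equation}\label{eq:sync}
\Big|X_t^y\Big(w+\int_0^\cdot u_s\d s\Big)-X_t^x(w)\Big|^2\le\e^{-\gamma t}|x-y|^2+\frac{2A}\gamma+\frac1\gamma\int_0^t|u_s|^2\d s.
\end{equation}
Eberle's theorem \cite[Theorem 1 and its corollaries]{Eb} shows that, under \eqref{eq:D}, the invariant law has a first moment and
\begin{equation}\label{eq:eb}
W_1\big(P_t(x,\cdot),P_t(y,\cdot)\big)\le C\e^{-ct}|x-y|.
\end{equation}
Here $W_1$ is the Euclidean Wasserstein distance, and the constants do not depend on $d$.

Next we use coupling by change of measure \cite{ATW}. Drive the solutions from $x$ and $y$ by the same noise. Until they meet, add to the second a drift of size $(\Lambda+1)|x-y|$ directed towards the first. By \eqref{eq:D}, their distance decreases at speed at least $|x-y|$, so they meet by time one. Girsanov's theorem yields a continuous martingale $\mathbb M$ with
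\begin{equation}\label{eq:gir}
P_1g(y)=\E\big[g(X_1^x)\e^{\mathbb M_1-\langle\mathbb M\rangle_1/2}\big],\qquad\langle\mathbb M\rangle_1\le(\Lambda+1)^2|x-y|^2.
\end{equation}

For $t\ge1$, let $\varrho_t=\d P_t(y,\cdot)/\d P_t(x,\cdot)$, with norms taken under $P_t(x,\cdot)$. For $q\ge1$, \eqref{eq:gir} gives
\[\int\varrho_1^q\,\d P_1(x,\cdot)\le\exp\big(\tfrac12q(q-1)(\Lambda+1)^2|x-y|^2\big).\]
Exchanging $x$ and $y$ extends this to $q\le0$. For these $q$, the integral is jointly convex in the two laws. Using \eqref{eq:sync} with $u=0$ up to time $t-1$, we obtain
\begin{equation}\label{eq:renyi}
\int\varrho_t^q\,\d P_t(x,\cdot)\le\exp\big(C+C\e^{-\gamma t}|x-y|^2\big),\qquad q\in\{-4,2,16\},\quad t\ge1.
\end{equation}
The time-one bound with $q=2$, together with $\|\varrho_1-1\|_1\le2$, gives $\|\varrho_1-1\|_1\le C|x-y|$. By \eqref{eq:eb},
\begin{equation}\label{eq:tv}
\|\varrho_t-1\|_1\le C\e^{-ct}|x-y|,\qquad t\ge1.
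\end{equation}
If $|x-y|\le1$, the Burkholder--Davis--Gundy inequality for the exponential martingale in \eqref{eq:gir} gives $\|\varrho_t-1\|_4\le\|\varrho_1-1\|_4\le C|x-y|$. Interpolation with \eqref{eq:tv} yields
\begin{equation}\label{eq:chi}
\|\varrho_t-1\|_2\le C\e^{-ct}|x-y|,\qquad t\ge1,\quad|x-y|\le1.
\end{equation}

\medskip\noindent\emph{Step 2: decay of correlations.}
Let $g$ be bounded and measurable. By interior parabolic regularity, $P_tg(x)$ is of class $C^{1,2}$ for $t>0$. Inequality \eqref{eq:chi} and Cauchy--Schwarz give $|\nabla P_tg(x)|^2\le C\e^{-ct}\Var g(X_t^x)$ for $t\ge1$. Apply It\^o's formula to the bounded martingale $u\mapsto P_{s+t-u}g(X_u^x)$. For $s\ge1$ and $t\ge0$, we get
\begin{equation}\label{eq:var}
\begin{aligned}
\Var P_sg(X_t^x)&=\int_0^t\E|\nabla P_{s+t-u}g(X_u^x)|^2\d u\\
&\le C\int_0^t\e^{-c(s+t-u)}\,\E\Var\big(g(X_{t+s}^x)\big|X_u^x\big)\d u\le C\e^{-cs}\Var g(X_{t+s}^x).
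\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 3: Assumption \ref{ass:1}.}
Let $g>0$ have bounded logarithm. By \eqref{eq:renyi} with $q=2$,
\[4\log P_sg(y)\le2\log P_sg^2(z)+C+C\e^{-\gamma s}|y-z|^2,\qquad s\ge1.\]
Put $\Psi(w)=4\log P_{s_0}g(X_t^x(w))$. If $s_0=s_0(\Lambda,A,\gamma)$ is large enough, \eqref{eq:sync} gives
\[\Psi\Big(w+\int_0^\cdot u_s\d s\Big)-\frac12\int_0^t|u_s|^2\d s\le2\log P_{s_0}g^2(X_t^x(w))+C.\]
The Bou\'e--Dupuis formula \cite{BD} states that, for bounded measurable $\Psi$, the number $\log\E\e^{\Psi(W)}$ is the supremum of the expected left-hand side at $w=W$, over progressively measurable square-integrable $u$. Jensen's inequality on the right therefore gives
\[\|P_{s_0}g(X_t^x)\|_4\le C\|g(X_{t+s_0}^x)\|_2.\]
This extends to all bounded $g$ by approximating $|g|$.

Now let $\E g(X_{t+s}^x)=0$ and $s\ge s_0+1$. The last bound and \eqref{eq:var} give
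\[\|P_sg(X_t^x)\|_4\le C\|P_{s-s_0}g(X_{t+s_0}^x)\|_2\le C\e^{-c(s-s_0)}\|g(X_{t+s}^x)\|_2.\]
By Lemma \ref{lem:glimm}, there is $s_1=s_1(\Lambda,A,\gamma)$ such that, for all bounded $g$,
\begin{equation}\label{eq:hyp}
\|P_sg(X_t^x)\|_4\le\|g(X_{t+s}^x)\|_2,\qquad s\ge s_1,\quad t\ge0,\quad x\in\R^d.
\end{equation}
By \eqref{eq:tv}, $P_t(x,\cdot)\to\mu$ in total variation. Letting $t\to\infty$ extends \eqref{eq:var} and \eqref{eq:hyp} to the stationary solution.

Every admissible initial law of the segment chain corresponds to starting $X$ at a point or from $\mu$. For a bounded function $G$ of a segment, put $\bar G(x)=\E[G(Y_1)|X_0=x]$. Then
\[P^\ell G(Y_k)=P_{(\ell-1)\delta}\bar G(X_{k\delta}),\qquad\|\bar G(X_{(k+\ell-1)\delta})\|_2\le\|G(Y_{k+\ell})\|_2.\]
So Assumption \ref{ass:1} holds with $\ell=\lceil s_1\rceil+1$.

\medskip\noindent\emph{Step 4: Assumption \ref{ass:2}.}
Let $X,X'$ be independent solutions started at the same point. Put $\theta=\gamma/(4d)$ and $\varphi=\exp(\theta|X-X'|^2)$. By It\^o's formula and \eqref{eq:D}, the drift of $\varphi$ is at most
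\[\theta\varphi\,\big(2A+2d-\gamma|X-X'|^2\big)\le\theta(A+d)(C-\varphi).\]
To see the last inequality, distinguish whether $\gamma|X-X'|^2$ exceeds $3(A+d)$. Localisation and Gronwall's lemma give $\E\varphi_t\le C$ for all $t$. Letting $t\to\infty$, we find
\[\iint\e^{\gamma|x-y|^2/(4d)}\mu(\d x)\mu(\d y)\le C.\]

Let $p_t(x,\cdot)$ be the $\mu$-density of $P_t(x,\cdot)$, with norms taken under $\mu\otimes\mu$. Since $\mu=\int P_t(z,\cdot)\mu(\d z)$, convexity allows us to integrate \eqref{eq:renyi} and \eqref{eq:tv}. For $t\ge C\log2d$, this gives
\[\|p_t\|_{16}+\|1/p_t\|_4\le C,\qquad\|p_t-1\|_1\le C\sqrt d\,\e^{-ct}.\]
Interpolation gives $\|p_t-1\|_8\le C\|p_t-1\|_1^{1/15}$. Splitting according to whether $p_t\ge2^{-1/2}$ and using Cauchy--Schwarz gives $\|1/p_t\|_2^2\le2+C\|p_t-1\|_1^{1/2}$. Hence there is $C_1=C_1(\Lambda,A,\gamma)$ such that
\[\|p_t-1\|_8\le\frac1{t+1},\qquad\|1/p_t\|_2\le2,\qquad t\ge C_1\log2d.\]
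The $m$-step density of the segment chain at a pair of segments $(y,z)$ is $p_{(m-1)\delta}(y(\delta),z(0))$. Assumption \ref{ass:2} therefore holds with $m=1+\lceil C_1\log2d\rceil$.
\end{proof}

\end{document}
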